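\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[The Sample Out-of-Sample Limit Theorem]{A Short Proof of the Sample Out-of-Sample Limit Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Sample Out-of-Sample (SOS) profile function is the least quadratic cost of transporting an empirical measure to a measure that has a prescribed mean and is supported on the data and on a set of random scenarios. Blanchet and Kang found its limiting distribution, which takes different forms in dimension one, in dimension two, and in higher dimensions. We give a short proof that covers the three cases together. The dual objective is an integral of counts of occupied balls, so a mean and a variance give its limit at each point, and convexity then gives the limit of its maximum. The densities need not be smooth or positive. We also correct a misprint in the two-dimensional formula.
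\end{abstract}
\maketitle

\noindent\textbf{Subject classifications}: Wasserstein distance; limit theorems; distributionally robust optimization.

\section{Introduction}

Our aim is to give a short, elementary proof of the main limit theorem of Sample Out-of-Sample (SOS) inference, due to Blanchet and Kang \cite[Theorem 1]{BK}.

The theorem comes from Distributionally Robust Optimization, where a decision is protected against all models within squared Wasserstein distance $\delta$ of the empirical measure $P_n$. In the SOS framework these models must be supported on the data together with a second random sample, such as stress scenarios or unlabeled observations \cite{BK,BKssl}. The smallest $\delta$ for which one of the models has mean $\theta$ is the SOS profile function $R_n^W(\theta)$. It plays the part of the profile function of Empirical Likelihood \cite{Owen}, and its quantiles at the true mean $\theta_*$ calibrate $\delta$. For data in $\R^l$, the theorem gives the weak limit of $nR_n^W(\theta_*)$ when $l\le2$, and of $n^{1/2+3/(2l+2)}R_n^W(\theta_*)$ when $l\ge3$.

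We make two contributions.

\medskip
\textbf{A)} We prove the theorem by one argument for all $l$, under weaker assumptions (Theorem \ref{thm:mean}). The only results quoted are linear programming duality, the Lebesgue differentiation theorem and the Central Limit Theorem. The formula printed in \cite{BK} for $l=2$ omits a factor in the argument of one function. We prove the corrected formula, and show in Section \ref{sec:more} that the correction is necessary.

\medskip
\textbf{B)} We show that the same argument applies to estimating equations (Theorem \ref{thm:ee}).

\medskip
The only earlier proof we know is that of \cite{BK}. It attaches a point process to each observation and approximates it by a Poisson process, with error rates. It controls the resulting dependent empirical process by a pathwise martingale inequality \cite{BS} and a resampling argument. It then follows the optimal multiplier through approximate first-order conditions, separately for $l=1$, $l=2$ and $l\ge3$. All of this can be omitted, because the dual penalty is convex in the multiplier. It is therefore enough to find its limit for one \emph{fixed} multiplier. There the exact probability that a ball is empty gives the mean, and the inequality $1-p-p'\le(1-p)(1-p')$ bounds the variance.

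The individual tools are not new. We keep from \cite{BK} the dual problem, its expression through nearest points, and the scaling. The passage from pointwise convergence of convex processes to their extrema is the method of Andersen and Gill \cite{AG}, Pollard \cite{Pollard}, and Hjort and Pollard \cite{HP}; we include the few lines that we need. Limits in the form of a convex conjugate appear in \cite{BKM,BMS} for profile functions without a support constraint. Negative dependence of the counts in disjoint cells is classical \cite{JP}, and second moments and Lebesgue points are standard in geometric probability \cite{Penrose,PY}. Our contribution is to show that these suffice for the SOS function, also when $l\ge3$ and only a vanishing fraction of the data is moved.

Section \ref{sec:defs} fixes the notation, Section \ref{sec:main} states the results, and Section \ref{sec:concl} comments on them. The proofs are in Section \ref{sec:method}. References to \cite{BK} follow its arXiv version.

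\section{Basic Definitions}\label{sec:defs}

We write $|\cdot|$ for the Euclidean norm, $s^+=\max(s,0)$, and $\omega_l=\pi^{l/2}/\Gamma(l/2+1)$ for the volume of the unit ball of $\R^l$. The data are $X_1,\dots,X_n\in\R^l$, with empirical measure $P_n$ and average $\bar X_n$. The scenarios are $Y_1,\dots,Y_m\in\R^l$. We list both samples as $Z_1,\dots,Z_{n+m}$, with $Z_i=X_i$ for $i\le n$. A \emph{transport plan} is an array $w_{ij}\ge0$, indexed by $i\le n$ and $j\le n+m$, with $\sum_jw_{ij}=1/n$ for each $i$.

\begin{definition}
The SOS profile function for the mean is
\begin{equation}\label{eq:primal}
R_n^W(\theta)=\min\Big\{\sum_{i,j}w_{ij}|Z_j-X_i|^2:\ w\text{ is a transport plan},\ \sum_{i,j}w_{ij}Z_j=\theta\Big\}.
\end{equation}
\end{definition}

This is the squared Wasserstein distance of order 2 from $P_n$ to the laws on $\{Z_1,\dots,Z_{n+m}\}$ with mean $\theta$. It equals $+\infty$ if there is no such law. The proof will show that, at $\theta_*$, the probability of this event tends to zero.

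\section{Main Results}\label{sec:main}

\subsection{SOS Function for Means}
We use two assumptions.

\medskip
\textbf{A1)} The $X_i$ are i.i.d.\ copies of $X$, which has a density $f_X$. Independently, the $Y_j$ are i.i.d.\ copies of $Y$, which has a density $f_Y$. Moreover, $m=\lfloor\kappa n\rfloor$ for some $\kappa\in[0,\infty)$.

\textbf{A2)} If $l\ge3$, then $f_X$ and $f_Y$ are bounded.

\medskip
These follow from the assumptions of \cite{BK}, where the densities have bounded gradients for $l\ge2$. Indeed, an $L$-Lipschitz density $f$ is at least $f(x)/2$ on the ball of radius $f(x)/(2L)$ about $x$, so $\omega_lf(x)^{l+1}\le2(2L)^l$. Put
\[
\Lambda(x)=\omega_l\big(f_X(x)+\kappa f_Y(x)\big),
\]
and note that $\Lambda(X)>0$ almost surely.

\begin{theorem}[SOS Limit for Means]\label{thm:mean}
Assume A1), A2) and $\E|X|^2<\infty$. Let $\theta_*=\E X$ and $\tilde Z\sim N(0,\Var(X))$.
\begin{itemize}
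\item If $l=1$, then $nR_n^W(\theta_*)\Rightarrow\Var(X)\,\chi_1^2$.
\item If $l=2$, let $\tau$ satisfy $\P(\tau>t)=\E e^{-\Lambda(X)t}$ for $t\ge0$, and define
\[
\tilde g(x)=\P(\tau\le|x|^2),\qquad\tilde\eta(x)=\E\big[(1-\tau/|x|^2)^+\big].
\]
Almost surely, the equation $1/\rho=\tilde g(\rho\tilde Z)$ has a unique solution $\rho=\rho(\tilde Z)>0$, and
\[
nR_n^W(\theta_*)\Rightarrow\rho\,\big(2-\rho\,\tilde\eta(\rho\tilde Z)\big)\,|\tilde Z|^2.
\]
\item If $l\ge3$, then
\[
n^{\frac12+\frac3{2l+2}}R_n^W(\theta_*)\Rightarrow\frac{2l+2}{l+2}\,\frac{|\tilde Z|^{1+\frac1{l+1}}}{(\E\Lambda(X))^{\frac1{l+1}}}.
\]
\end{itemize}
\end{theorem}

\subsubsection{On the limit in dimension two}\label{sec:more}
The statement in \cite{BK} has $\tilde\eta(\tilde Z)$ where ours has $\tilde\eta(\rho\tilde Z)$; otherwise the conclusions are identical. This is a slip in a substitution. Step 5 of the proof there obtains the penalty $|\zeta|^2\tilde\eta(\zeta)$ and the optimizer $\zeta=-\rho\tilde Z$, which together give our formula, but its last display drops $\rho$ from the argument of $\tilde\eta$.

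The formula as printed cannot hold. Since $\tilde g<1$, we have $\rho>1$. Also, $\tilde\eta(x)$ is strictly increasing in $|x|$, and $\tilde Z\ne0$ almost surely. So the printed variable is almost surely strictly larger than the limit in Theorem \ref{thm:mean}. Their arctangents then have different expectations, and the two laws differ.

\subsection{SOS Function for Estimating Equations}
Let $h=h(\theta_*,\cdot):\R^l\to\R^q$ satisfy $\E h(X)=0$ and $\E|h(X)|^2<\infty$. The \emph{implicit} SOS function is \eqref{eq:primal} for the samples $h(X_i)$ and $h(Y_j)$, evaluated at $0$. Theorem \ref{thm:mean} applies to it whenever these samples satisfy A1) and A2) in $\R^q$. This gives \cite[Theorem 2]{BK}, with the same correction.

The \emph{explicit} SOS function keeps the cost in \eqref{eq:primal} and uses the constraint $\sum_{i,j}w_{ij}h(Z_j)=0$. For it we assume the following.

\medskip
\textbf{B1)} The derivative $Dh$ exists and is Lipschitz, and $V=Dh(X)Dh(X)^T$ has a finite, positive definite mean.

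\textbf{B2)} If $l\ge3$, then $\E\|Dh(X)\|^{l+2}<\infty$.

\begin{theorem}[Explicit SOS Limit]\label{thm:ee}
Assume A1), A2), B1) and B2), and let $\tilde Z\sim N(0,\Var(h(X)))$. The explicit SOS function, scaled as in Theorem \ref{thm:mean}, converges weakly to $\max_{\zeta\in\R^q}\{2\zeta^T\tilde Z-H(\zeta)\}$, where
\begin{itemize}
\item $H(\zeta)=\E[\zeta^TV\zeta]$ if $l=1$;
\item $H(\zeta)=\E[(\zeta^TV\zeta-\tau)^+]$ if $l=2$, with $\tau$ exponential of rate $\Lambda(X)$ given $X$;
\item $H(\zeta)=\frac2{l+2}\E[\Lambda(X)(\zeta^TV\zeta)^{l/2+1}]$ if $l\ge3$.
\end{itemize}
\end{theorem}

This is a variant of \cite[Theorem 3]{BK}, and differs from it in several respects. Condition B2) is not assumed there. For $l=2$, our $\tau$ and $V$ are in general dependent. For $l\ge3$, our first-order condition contains $(\zeta^TV\zeta)^{l/2}$ in place of $(\zeta^TV\zeta)^l$, and the penalty is evaluated at the maximizer.

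\section{Conclusions and Discussion}\label{sec:concl}

The three limits in Theorem \ref{thm:mean} are instances of a single formula, \eqref{eq:limit} below. The dimension only decides whether a ball at the scale of the optimal displacement contains many sample points, a bounded number, or usually none. Because the proof needs no rate of approximation, it needs no smoothness of the densities and no moments of the scenarios. For the same reason it gives no rate for the weak convergence. We have not treated the plug-in corollaries of \cite{BK}.

\section{Methodological Development}\label{sec:method}

\subsection{The Dual Problem and the Choice of Scale}
Attach a multiplier $2\lambda\in\R^l$ to the mean constraint in \eqref{eq:primal}. The Lagrangian is
\[
2\lambda^T(\theta_*-\bar X_n)-\sum_{i,j}w_{ij}\big(2\lambda^T(Z_j-X_i)-|Z_j-X_i|^2\big),
\]
and it is minimized over transport plans one row at a time. Linear programming duality therefore gives
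\begin{equation}\label{eq:dual}
R_n^W(\theta_*)=\sup_\lambda\Big\{2\lambda^T(\theta_*-\bar X_n)-\frac1n\sum_{i=1}^n\max_j\big(2\lambda^T(Z_j-X_i)-|Z_j-X_i|^2\big)\Big\}.
\end{equation}
The dual is always feasible, so \eqref{eq:dual} also holds when the left side is $+\infty$.

To motivate the scaling, suppose that points move a distance of order $r$. The fraction $a$ of the data that can find a destination is of order $\min(1,nr^l)$, and the resulting shift $ar$ of the mean should be of order $n^{-1/2}$. Accordingly, we define $r=r_n$ and $a=a_n$ by
\[
r=n^{-1/2},\quad a=1\quad\text{if }l\le2;\qquad\qquad r=n^{-3/(2l+2)},\quad a=nr^l\quad\text{if }l\ge3.
\]
In all cases $ar=n^{-1/2}$, and $\sqrt n/r$ is the normalization in Theorem \ref{thm:mean}. Moreover, $nr^l\to\infty$ if $l=1$, $nr^l=1$ if $l=2$, and $nr^l\to0$ if $l\ge3$.

Put $\lambda=r\zeta$, $U_{ij}=(Z_j-X_i)/r$ and $W_n=\sqrt n(\theta_*-\bar X_n)$. Then \eqref{eq:dual} becomes
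\begin{equation}\label{eq:scaled}
\frac{\sqrt n}{r}R_n^W(\theta_*)=\sup_\zeta\{2\zeta^TW_n-H_n(\zeta)\},\qquad H_n(\zeta)=\frac1{na}\sum_{i=1}^n\max_j\big(2\zeta^TU_{ij}-|U_{ij}|^2\big).
\end{equation}
The function $H_n$ is convex, being a sum of maxima of affine functions. Since $U_{ii}=0$, it is nonnegative and $H_n(0)=0$. By the Central Limit Theorem, $W_n\Rightarrow\tilde Z$.

\subsection{Proof of Theorem \ref{thm:mean}}
For $t>0$ define
\[
\phi(x,t)=\begin{cases}1,&l=1,\\ 1-e^{-\Lambda(x)t^2},&l=2,\\ \Lambda(x)t^l,&l\ge3,\end{cases}
\qquad F(t)=\E\phi(X,t),\qquad H(\zeta)=\int_0^{|\zeta|}2tF(t)\,dt.
\]
The function $F$ is finite, positive, continuous and nondecreasing. Hence $H$ is continuous and $H(\zeta)/|\zeta|\to\infty$ as $|\zeta|\to\infty$. We show that $H_n$ can be replaced by $H$ in \eqref{eq:scaled}.

\subsubsection{\textbf{Step 1 (Occupied Balls)}}
Fix $\zeta\ne0$, and let $D_i=\min_j|U_{ij}-\zeta|$, so that $D_i\le|\zeta|$. Completing the square shows that the $i$-th maximum in \eqref{eq:scaled} is $|\zeta|^2-D_i^2=\int_0^{|\zeta|}2t\,\mathbf 1\{D_i\le t\}\,dt$. Thus
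\begin{equation}\label{eq:layer}
H_n(\zeta)=\int_0^{|\zeta|}2t\,\frac{N(t)}{na}\,dt,\qquad N(t)=\#\{i\le n:D_i\le t\}.
\end{equation}
Fix $0<t<|\zeta|$, and let $B(x)$ be the closed ball with center $x+r\zeta$ and radius $rt$. Call a set \emph{occupied} if it contains some $Z_j$. Then $N(t)$ is the number of $i$ for which $B(X_i)$ is occupied. Let $p_X(x)=\P(X\in B(x))$ and $p_Y(x)=\P(Y\in B(x))$. Since $x\notin B(x)$,
\begin{equation}\label{eq:u}
u(x):=\P\big(B(X_1)\text{ is occupied}\mid X_1=x\big)=1-(1-p_X(x))^{n-1}(1-p_Y(x))^m.
\end{equation}

\subsubsection{\textbf{Step 2 (Mean and Variance)}}
The Lebesgue differentiation theorem \cite[Theorem 7.7]{Rudin} states that, for integrable $f$ and almost every $x$, $\int_{|y-x|\le s}|f(y)-f(x)|\,dy=o(s^l)$ as $s\to0$. The ball $B(x)$ has volume $\omega_l(rt)^l$ and lies within $2r|\zeta|$ of $x$. So, for almost every $x$, we have $p_X(x)/r^l\to\omega_lt^lf_X(x)$, and likewise for $p_Y$. By \eqref{eq:u},
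\[
u(x)=1-\exp\big\{-nr^l\big(\Lambda(x)t^l+o(1)\big)\big\}.
\]
In each of the three regimes of $nr^l$, this gives $u(X)/a\to\phi(X,t)$ almost surely. Also, for a constant $C$ depending only on the densities and $\kappa$,
\begin{equation}\label{eq:dom}
\frac{u(x)}a\le1\quad\text{if }l\le2,\qquad\qquad\frac{u(x)}a\le\frac{np_X(x)+mp_Y(x)}{nr^l}\le Ct^l\quad\text{if }l\ge3.
\end{equation}
By bounded convergence, $\E N(t)/(na)=\E u(X)/a\to F(t)$.

For the variance we use the following lemma, proved in Section \ref{sec:lemma}.

\begin{lemma}\label{lem:var}
Assume A1). Let $B(x)\subset\{y:0<|y-x|\le\varepsilon\}$ for each $x$, with $\{(x,y):y\in B(x)\}$ Borel. The number $N$ of $i\le n$ for which $B(X_i)$ is occupied satisfies
\[
\Var(N)\le n+n^2\,\P(|X_1-X_2|\le2\varepsilon).
\]
\end{lemma}

Apply it with $\varepsilon=2r|\zeta|$. Since $(na)^2=n/r^2$,
\[
\Var\Big(\frac{N(t)}{na}\Big)\le r^2+nr^2\,\P(|X_1-X_2|\le4r|\zeta|)\longrightarrow0.
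\]
Indeed, if $l\le2$, then $nr^2=1$ and the probability tends to $\P(X_1=X_2)=0$. If $l\ge3$, then the probability is $O(r^l)$ by A2), and $nr^{l+2}\to0$.

Hence $\E|N(t)/(na)-F(t)|\to0$. By \eqref{eq:dom}, this expectation is bounded uniformly in $n$ and $t<|\zeta|$. Integrating over $t$ in \eqref{eq:layer}, we conclude that
\begin{equation}\label{eq:pointwise}
\E|H_n(\zeta)-H(\zeta)|\to0\qquad\text{for every fixed }\zeta.
\end{equation}

\subsubsection{\textbf{Step 3 (Convexity)}}
We follow the method of \cite{Pollard,HP}. First, for each $M>0$,
\[
\Delta_n:=\sup_{|\zeta|\le M}|H_n(\zeta)-H(\zeta)|\to0\quad\text{in probability}.
\]
To see this, let $L_n$ be the largest value of $H_n$ at the vertices of the cube $[-M-1,M+1]^l$. It is bounded in probability by \eqref{eq:pointwise}. By convexity, $0\le H_n\le L_n$ on the cube, and hence $H_n$ is $L_n$-Lipschitz on $\{|\zeta|\le M\}$. As $H$ is continuous, it suffices to apply \eqref{eq:pointwise} at the points of a fine finite net.

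Next, put $H^*(z)=\sup_\zeta\{2\zeta^Tz-H(\zeta)\}$. This function is finite and convex, hence continuous. Given $A>0$, choose $M$ so that $H(\zeta)\ge2AM+1$ when $|\zeta|=M$. On the event $\{|W_n|\le A,\ \Delta_n<1\}$, the concave function $2\zeta^TW_n-H_n(\zeta)$ vanishes at $0$ and is negative on the sphere $|\zeta|=M$. It is therefore negative outside the sphere. The same is true with $H$ in place of $H_n$, since $H$ is convex by \eqref{eq:pointwise}. Both suprema are thus attained in $\{|\zeta|\le M\}$, and they differ by at most $\Delta_n$. Since $W_n$ is tight and $A$ is arbitrary,
\begin{equation}\label{eq:limit}
\frac{\sqrt n}{r}R_n^W(\theta_*)=H^*(W_n)+o_p(1)\Rightarrow H^*(\tilde Z).
\end{equation}

\subsubsection{\textbf{Step 4 (Evaluation of the Limit)}}
Because $X$ has a density, $\tilde Z\ne0$ almost surely. For $z\ne0$, the best $\zeta$ points in the direction of $z$, so
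\[
H^*(z)=\max_{s\ge0}\Big\{2s|z|-\int_0^s2tF(t)\,dt\Big\}.
\]
The function $sF(s)$ increases strictly and continuously from $0$ to $\infty$. The maximum is therefore attained at the unique root of $sF(s)=|z|$.
\begin{itemize}
\item If $l=1$, then $s=|z|$ and $H^*(z)=z^2$.
\item If $l=2$, then $F(t)=\P(\tau\le t^2)$. With $s=\rho|z|$, the equation reads $\rho\,\tilde g(\rho z)=1$, and the integral is $\E[(s^2-\tau)^+]=s^2\tilde\eta(\rho z)$. So $H^*(z)=\rho\,(2-\rho\,\tilde\eta(\rho z))\,|z|^2$.
\item If $l\ge3$, then $s=(|z|/\E\Lambda(X))^{1/(l+1)}$, and the integral is $\frac2{l+2}s|z|$. So $H^*(z)=\frac{2l+2}{l+2}s|z|$.
\end{itemize}
These are the three limits in Theorem \ref{thm:mean}.\qed

\subsubsection{\textbf{Proof of the Lemma in Step 2}}\label{sec:lemma}
Let $J_i$ be the indicator that $B(X_i)$ is occupied, and define $p_X$, $p_Y$ and $u$ as in Step 1. Condition on $X_1=x_1$ and $X_2=x_2$, where $|x_1-x_2|>2\varepsilon$. The sets $B(x_1)$ and $B(x_2)$ are disjoint, and neither contains $x_1$ or $x_2$. Write $p_k=p_X(x_k)$ and $q_k=p_Y(x_k)$ for $k=1,2$. The conditional covariance of $J_1$ and $J_2$ equals that of $1-J_1$ and $1-J_2$, which is
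\[
(1-p_1-p_2)^{n-2}(1-q_1-q_2)^m-\prod_{k=1}^2(1-p_k)^{n-2}(1-q_k)^m\le0.
\]
The conditional mean of $J_k$ is $1-(1-p_k)^{n-2}(1-q_k)^m\le u(x_k)$. So the conditional mean of $J_1J_2$ is at most $u(x_1)u(x_2)$. For all other pairs $(x_1,x_2)$ it is at most $1$. Since $X_1$ and $X_2$ are independent and $\E u(X)=\E J_1$,
\[
\E[J_1J_2]\le(\E J_1)^2+\P(|X_1-X_2|\le2\varepsilon).
\]
Summing the covariances and using $\Var(J_i)\le1$ proves the lemma.\qed

\subsection{Proof of Theorem \ref{thm:ee}}
The same duality gives the first identity in \eqref{eq:scaled}, now with $\zeta\in\R^q$, $W_n=-n^{-1/2}\sum_ih(X_i)$, and
\[
H_n(\zeta)=\frac1{na}\sum_{i=1}^n\max_j\Big(\frac2r\,\zeta^T\big(h(Z_j)-h(X_i)\big)-|U_{ij}|^2\Big).
\]
Again $H_n$ is convex, nonnegative and zero at the origin. To find its pointwise limit, define for a Borel map $b:\R^l\to\R^l$
\[
S_n(b)=\frac1{na}\sum_{i=1}^n\max_j\big(2b(X_i)^TU_{ij}-|U_{ij}|^2\big),\qquad S(b)=\E\int_0^{|b(X)|}2t\,\phi(X,t)\,dt.
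\]
Let $k=2$ if $l\le2$, and $k=l+2$ if $l\ge3$. We claim that $S_n(b)\to S(b)$ in $L^1$ whenever $\E|b(X)|^k<\infty$.

Take $B(x)$ to be the closed ball with center $x+rb(x)$ and radius $rt$ if $t<|b(x)|$, and the empty set otherwise. As in Step 1, $S_n(b)=\int_0^\infty2tN(t)/(na)\,dt$. The computation of the mean in Step 2 is pointwise in $x$. It gives $u(X)/a\to\phi(X,t)\mathbf 1\{t<|b(X)|\}$, together with the bound \eqref{eq:dom}. If $b$ is bounded, Lemma \ref{lem:var} applies with $\varepsilon=2r\sup|b|$, and the claim follows as in Step 2. For general $b$, both $S_n$ and $S$ are additive under the splitting $b=b\mathbf 1\{|b|\le M\}+b\mathbf 1\{|b|>M\}$. By \eqref{eq:dom} and the definition of $\phi$, the second part contributes at most a constant times $\E[|b(X)|^k\mathbf 1\{|b(X)|>M\}]$ to $\E S_n$ and to $S$. Letting $M\to\infty$ proves the claim.

Now fix $\zeta$ and take $b(x)=Dh(x)^T\zeta$. If $Dh$ is $K$-Lipschitz, then $\frac2r\zeta^T(h(Z_j)-h(X_i))$ differs from $2b(X_i)^TU_{ij}$ by at most $Kr|\zeta||U_{ij}|^2$. Hence, for $\delta\in(0,1)$ and large $n$,
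\[
(1+\delta)\,S_n\Big(\frac b{1+\delta}\Big)\le H_n(\zeta)\le(1-\delta)\,S_n\Big(\frac b{1-\delta}\Big).
\]
Let $n\to\infty$ and then $\delta\to0$, using dominated convergence for $S$. This gives $H_n(\zeta)\to S(b)$ in probability. Since $|b(X)|^2=\zeta^TV\zeta$, the limit $S(b)$ is the function $H(\zeta)$ of Theorem \ref{thm:ee}.

Finally, $H$ is continuous, and B1) makes it positive for $\zeta\ne0$. Because $\phi(x,\cdot)$ is nondecreasing, $H(s\zeta)\ge s^2H(\zeta)$ for $s\ge1$. Thus $H(\zeta)/|\zeta|\to\infty$. Step 3 uses only these properties and pointwise convergence in probability, so it applies in $\R^q$ and completes the proof.\qed

\end{document}
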